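\documentclass[10pt,twoside]{amsart}
\usepackage{amssymb}
\advance\oddsidemargin by -1.0cm
\advance\evensidemargin by -1.0cm
\advance\textwidth by 2.0cm

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{NB}{Remark}[section]
\newtheorem{assume}{Assumption}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ch}{\widetilde{C}_{\mathfrak{h}}}
\newcommand{\Om}{\Omega_{\mathfrak{g}}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Scal}{\mathrm{Scal}}
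\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Kostant-Parthasarathy formula and Schur's Lemma]
{Dirac operators on naturally reductive spaces, their square and
Schur's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C27; Secondary 53C30}

\begin{abstract}
For the Dirac operators $D^t$ of a naturally reductive space $M=G/H$, we
give a short proof of I.~Agricola's general Kostant-Parthasarathy formula
for $(D^t)^2$. At $t=1/3$, the square differs from the Casimir operator by
a term of order zero. This term commutes with $D^{1/3}$, hence with
Clifford multiplication, and so it is a scalar. The formula for all $t$
follows without expanding the square of the cubic element and without
auxiliary Dirac operators on $G$ and $H$. The argument is the same in every
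dimension, and it also proves Kostant's identity in
$\mathcal{U}(\mathfrak{g})\otimes\mathcal{C}(\mathfrak{m})$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\noindent
The purpose of this article is to derive the formula for the square of the
Dirac operators of a naturally reductive space from the fact that an
operator commutes with its own square.

Let $M=G/H$ be naturally reductive, with $\g=\h\oplus\m$. The line through
the canonical connection ($t=0$) and the Levi-Civita connection ($t=1/2$)
gives rise to Dirac operators
\[
 D^t\ =\ D^0+t\,\HH ,
\]
where $\HH$ is an element of degree three in the Clifford algebra $\Cl(\m)$.
The main theorem of I.~Agricola's article \cite{Agricola} writes $(D^t)^2$
as the sum of the Casimir operator $\Om$, a first order operator, a Clifford
element of degree four and a constant (\cite[Thm~3.2]{Agricola}). For
$t=1/3$, only $\Om$ and the constant survive (\cite[Thm~3.3]{Agricola}).
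This is the geometric form of B.~Kostant's theorem on the cubic Dirac
operator (\cite{Kostant99}), which extends Parthasarathy's formula for
symmetric spaces (\cite{Parthasarathy}). The operator $D^{1/3}$ also occurs
in the work of S.~Slebarski (\cite{Slebarski}) and S.~Goette
(\cite{Goette}).

The terms of positive order in $(D^t)^2$ take only a few lines. The
substance of the theorem is that the remainder at $t=1/3$,
\[
 K\ =\ \Ch+\tfrac19\,\HH^2 ,
\]
is a scalar; here $\Ch$ is the Casimir element of $\h$ in the spin
representation. We know of two approaches to this fact. Kostant and Agricola
compute the degree four parts of both summands and cancel them by the Jacobi
identity. The second approach is the most economical one we have seen, and
it begins with the case $\h=0$. There, a commutator argument is available,
based on the $\g$-invariance of the Dirac element or on $d^2=0$ for the Lie
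algebra differential (see \cite{AM00}, \cite[Ch.~7]{Meinrenken},
\cite{Prudhon}, \cite{Wassermann}). To reach a general pair, one embeds
$\U(\h)\otimes\Cl(\h)$ diagonally into $\U(\g)\otimes\Cl(\g)$, identifies
Kostant's operator with the difference of the Dirac elements of $\g$ and
$\h$, shows that it anticommutes with the latter, and subtracts the squares.
G.~Landweber, who proceeds in this way in \cite{Landweber}, attributes the
idea to Kazama and Suzuki; see also \cite{AM05}, \cite{Meinrenken},
\cite{Prudhon} and, for a recent account, \cite{Schmidt}.

We need neither the cancellation nor the reduction to $\h=0$. Since
$K=(D^{1/3})^2-\Omega_{\g}$ commutes with $D^{1/3}$, it commutes with the
symbol of $D^{1/3}$, which is Clifford multiplication. By Schur's Lemma it
is a scalar, and a trace gives its value (Proposition~\ref{scalar}). This
settles $t=1/3$ before any term of degree four has been written down. For
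the other parameter values, we use the same relation to eliminate $\HH^2$,
and only the square of a $2$-form is left to evaluate
(Theorem~\ref{general}).

The commutator arguments for $\h=0$ quoted above are the closest earlier
work, and we owe to them the idea of recognizing a scalar by its commuting
with all vectors. The expansions of $(D^0)^2$, of the mixed term and of
$\Ch$ are the customary ones (compare \cite[Prop.~3.4, Lemma~3.3,
Prop.~3.3]{Agricola}); we prove them again. What we have not found in the
literature is the direct deduction of the commutation property of $K$, for
any pair $(\g,\h)$, from the centrality of the Casimir operator.

Section~\ref{setting} fixes the notation, and Section~\ref{square} contains
the whole proof. In Section~\ref{algebraic} we check that the argument
covers Kostant's algebraic statement as well, and the article closes with an
example.

\section{Spinors on naturally reductive spaces}\label{setting}\noindent
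Let $M=G/H$ be a Riemannian homogeneous space of dimension $n$ with a
reductive decomposition $\g=\h\oplus\m$, and let $\lan\ ,\ \ran$ be the
inner product on $\m$. We work under the standing hypotheses of
\cite{Agricola}.

\begin{assume}
The inner product is the restriction of an $\Ad(G)$ invariant, non
degenerate, symmetric bilinear form $Q$ on $\g$ with $Q(\h,\m)=0$. The
isotropy representation has a lift $\widetilde{\Ad}:H\to\Spin(\m)$.
\end{assume}

\noindent
The form $Q$ may be indefinite on $\h$, and $G$ need not be compact. We
write $Q_{\h}(X,Y):=Q(X_{\h},Y_{\h})$ and $Q_{\m}(X,Y):=Q(X_{\m},Y_{\m})$.
Choose an orthonormal basis $Z_1,\ldots,Z_n$ of $\m$ and a basis $X_a$ of
$\h$ with $Q(X_a,X_b)=\eps_a\delta_{ab}$, $\eps_a=\pm1$. Then
\begin{equation}\label{bracket}
 [Z_i,Z_j]\ =\ \sum_k c_{ijk}Z_k+\sum_a\eps_a\,Q(X_a,[Z_i,Z_j])\,X_a ,
 \qquad c_{ijk}:=\lan[Z_i,Z_j]_{\m},Z_k\ran ,
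\end{equation}
and $c_{ijk}$ is totally skew symmetric because $Q$ is invariant. Two
constants will appear,
\[
 q_{\h}:=\sum_{i,j}Q_{\h}([Z_i,Z_j],[Z_i,Z_j]),\qquad
 q_{\m}:=\sum_{i,j}Q_{\m}([Z_i,Z_j],[Z_i,Z_j])=\sum_{i,j,k}c_{ijk}^2 .
\]

In the Clifford algebra $\Cl(\m)$, the $Z_i$ anticommute and $Z_i^2=-1$. The
spin module $\Delta_{\m}$ is an irreducible complex $\Cl(\m)$-module, and
$A\in\so(\m)$ lifts to $\frac14\sum\lan AZ_i,Z_j\ran Z_iZ_j\in\spin(\m)$
(see \cite[Ch.~1]{Friedrich}). For every $X\in\g$, the lift of $[X,-]_{\m}$
is therefore
\[
 \gamma(X)\ :=\ \frac14\sum_{i,j}Q(X,[Z_i,Z_j])\,Z_iZ_j .
\]
On smooth functions $G\to\Delta_{\m}$, let $\del_X$ be the derivative along
the left invariant vector field $X\in\g$, and put $\del_i:=\del_{Z_i}$.
These operators satisfy $[\del_X,\del_Y]=\del_{[X,Y]}$ and commute with
$\Cl(\m)$. A \emph{spinor} is a smooth function $\psi$ with
$\psi(gh)=\widetilde{\Ad}(h)^{-1}\psi(g)$ for $h\in H$. Differentiation
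yields
\begin{equation}\label{equivariance}
 \del_X\psi\ =\ -\gamma(X)\psi\qquad\text{for } X\in\h
 \text{ and every spinor }\psi .
\end{equation}

The invariant connection $\nabla^t$ is defined by the map
$\Lambda^t(X)=t\,[X,-]_{\m}$ from $\m$ to $\so(\m)$. On spinors it reads
$\nabla^t_Z=\del_Z+t\gamma(Z)$ (\cite[Lemma~2]{Ikeda}). Its Dirac operator,
which maps spinors to spinors, is thus
\[
 D^t\ =\ \sum_iZ_i\,\del_i+t\,\HH,\qquad
 \HH\ :=\ \frac14\sum_{i,j,k}c_{ijk}Z_iZ_jZ_k
 \ =\ \frac32\sum_{i<j<k}c_{ijk}Z_iZ_jZ_k .
\]
Finally, we set
\[
 \DD:=\sum_{i,j,k}c_{ijk}Z_iZ_j\,\del_k,\qquad
 \Om:=-\sum_i\del_i^2-\sum_a\eps_a\del_{X_a}^2,\qquad
 \Ch:=-\sum_a\eps_a\gamma(X_a)^2 .
\]
As the Casimir operator of an invariant form, $\Om$ commutes with every
$\del_X$, and hence with $D^t$. By (\ref{equivariance}), it acts on spinors
as
\begin{equation}\label{casimir}
 \Om\psi\ =\ -\sum_i\del_i^2\psi+\Ch\psi ,
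\end{equation}
which is the expression used as its definition in \cite{Agricola}.

\section{The square of the Dirac operator $D^t$}\label{square}
\subsection{The terms of positive order}
We start by multiplying out, leaving the terms of order zero untouched.

\begin{lem}\label{expansion}
On spinors, $\ (D^t)^2=\Om+\frac12(1-3t)\,\DD+\Ch+t^2\HH^2$.
\end{lem}
\begin{proof}
The Clifford relations and (\ref{bracket}) give
\begin{equation}\label{D0}
 (D^0)^2\ =\ -\sum_i\del_i^2+\frac12\sum_{i,j}Z_iZ_j\,\del_{[Z_i,Z_j]}
 \ =\ -\sum_i\del_i^2+\frac12\,\DD+2\sum_a\eps_a\gamma(X_a)\,\del_{X_a}.
\end{equation}
On spinors, the last term is $2\Ch$ by (\ref{equivariance}), so
$(D^0)^2=\Om+\frac12\DD+\Ch$ by (\ref{casimir}). Moving $Z_l$ past three
vectors, we get
\[
 Z_l\,Z_iZ_jZ_k+Z_iZ_jZ_k\,Z_l\ =\
 -2\,(\delta_{li}Z_jZ_k-\delta_{lj}Z_iZ_k+\delta_{lk}Z_iZ_j).
\]
After summation against $\frac14c_{ijk}\,\del_l$, each of the three terms on
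the right contributes $-\frac12\DD$. Hence
\begin{equation}\label{mixed}
 D^0\HH+\HH D^0\ =\ -\tfrac32\,\DD ,
\end{equation}
and the claim follows.
\end{proof}

\subsection{The remainder at $t=1/3$}
The next statement is the heart of the proof.

\begin{prop}\label{scalar}
The element $K:=\Ch+\frac19\HH^2$ acts on $\Delta_{\m}$ as the scalar
$\frac18q_{\h}+\frac1{24}q_{\m}$.
\end{prop}
\begin{proof}
Put $D:=D^{1/3}$. By Lemma~\ref{expansion}, $K=D^2-\Om$ on spinors. Since
$D$ preserves spinors and commutes with $D^2$ and $\Om$, we have
$DK\psi=KD\psi$ for every spinor $\psi$. If $f$ is a real function on $M$
with gradient $V=\sum(\del_if)Z_i$, the Leibniz rule now gives
\[
 0\ =\ (DK-KD)(f\psi)\ =\ (VK-KV)\,\psi .
\]
The values $V(e)\in\m$ and $\psi(e)\in\Delta_{\m}$ are arbitrary. Thus $K$
commutes with the action of $\Cl(\m)$ on $\Delta_{\m}$, and it is a scalar
by Schur's Lemma.

This scalar is $\tau(K)$, where $\tau:=\tr/\dim\Delta_{\m}$. A monomial
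$Z_{i_1}\cdots Z_{i_r}$, $i_1<\ldots<i_r$, of even degree $r>0$ anticommutes
with $Z_{i_1}$ and is therefore traceless. Up to sign, the product of two
different monomials of equal degree is of this kind. So only the squares
$(Z_iZ_j)^2=-1$ and $(Z_iZ_jZ_k)^2=1$ contribute, and
\[
 \tau(\Ch)=\frac14\sum_a\sum_{i<j}\eps_a\,Q(X_a,[Z_i,Z_j])^2=\frac18\,q_{\h},
 \qquad
 \tau(\HH^2)=\frac94\sum_{i<j<k}c_{ijk}^2=\frac38\,q_{\m}.\qedhere
\]
\end{proof}

\subsection{The Kostant-Parthasarathy formula}
To state the general formula, we need the two parts of the Jacobi identity.
For $X,Y,Z\in\m$, they are the cyclic sums
\[
 \Jac_{\h}(X,Y,Z):=\sum_{\mathrm{cycl}}[X,[Y,Z]_{\h}],\qquad
 \Jac_{\m}(X,Y,Z):=\sum_{\mathrm{cycl}}[X,[Y,Z]_{\m}]_{\m},
\]
and they add up to zero. We put
\[
 J_{\h}\ :=\ \sum_{i<j<k<l}\lan Z_i,\Jac_{\h}(Z_j,Z_k,Z_l)\ran\,Z_iZ_jZ_kZ_l
\]
and define $J_{\m}$ likewise, so that $J_{\m}=-J_{\h}$.

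\begin{thm}[General Kostant-Parthasarathy formula,
{\cite[Thm~3.2]{Agricola}}]\label{general}
For all $n$ and all $t\in\mathbb{R}$, one has on spinors
\[
 (D^t)^2\ =\ \Om+\frac12(1-3t)\,\DD-\frac12\big(J_{\h}+9t^2J_{\m}\big)
 +\frac18\,q_{\h}+\frac38\,t^2q_{\m}.
\]
For $n\leq4$, both $J_{\m}$ and $J_{\h}$ vanish.
\end{thm}
\begin{proof}
By Proposition~\ref{scalar}, the term of order zero in Lemma~\ref{expansion}
is
\begin{equation}\label{eliminate}
 \Ch+t^2\HH^2\ =\ (1-9t^2)\,\Ch
 +9t^2\big(\tfrac18q_{\h}+\tfrac1{24}q_{\m}\big).
\end{equation}
Two different monomials of degree two anticommute if they share an index,
and commute otherwise. Hence any $2$-form
$\omega=\sum_{i<j}\omega_{ij}Z_iZ_j$ satisfies
\[
 \omega^2\ =\ -\sum_{i<j}\omega_{ij}^2+2\sum_{i<j<k<l}
 (\omega_{ij}\omega_{kl}+\omega_{ik}\omega_{lj}+\omega_{il}\omega_{jk})\,
 Z_iZ_jZ_kZ_l .
\]
Now $\Ch=-\frac14\sum\eps_a(\omega^a)^2$ with
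$\omega^a_{ij}=Q(X_a,[Z_i,Z_j])$, and
\[
 \sum_a\eps_a\,\omega^a_{ij}\,\omega^a_{kl}\ =\ Q_{\h}([Z_i,Z_j],[Z_k,Z_l])
 \ =\ \lan Z_i,[Z_j,[Z_k,Z_l]_{\h}]\ran .
\]
Thus $\Ch=\frac18q_{\h}-\frac12J_{\h}$. Inserting this into
(\ref{eliminate}) and using $(1-9t^2)J_{\h}=J_{\h}+9t^2J_{\m}$, we obtain
the formula.

The coefficients of $J_{\m}$ are sums of terms
$\lan Z_i,[Z_j,[Z_k,Z_l]_{\m}]_{\m}\ran=\sum_pc_{ijp}c_{klp}$ with distinct
$i,j,k,l$. A non zero summand requires a fifth index $p$, so
$J_{\h}=-J_{\m}=0$ for $n\leq4$.
\end{proof}

\noindent
The separate formula given for $n\leq4$ in \cite[Thm~3.2]{Agricola} is the
one above with $J_{\m}$ omitted, so it is included. We also record the case
$t=1/3$ in terms of the scalar curvature $\Scal^t$ of $\nabla^t$.

\begin{thm}[The case $t=1/3$, {\cite[Thm~3.3]{Agricola}}]\label{third}
In every dimension, one has on spinors
\[
 (D^{1/3})^2\ =\ \Om+\frac18\Big[q_{\h}+\frac13\,q_{\m}\Big]
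 \ =\ \Om+\frac18\Big[\Scal^{1/3}+\frac19\,q_{\m}\Big].
\]
\end{thm}
\begin{proof}
The first equality is Lemma~\ref{expansion} combined with
Proposition~\ref{scalar}. By \cite[Ch.~X, Prop.~2.3]{KN}, the curvature of
$\nabla^t$ is
\[
 R^t(X,Y)\ =\ [\Lambda^t(X),\Lambda^t(Y)]-\Lambda^t([X,Y]_{\m})
 -\ad([X,Y]_{\h}).
\]
Since $\Lambda^t(Y)Y=0$ and $Q$ is invariant,
\[
 \lan R^t(X,Y)Y,X\ran\ =\ (t-t^2)\,Q_{\m}([X,Y],[X,Y])+Q_{\h}([X,Y],[X,Y]).
\]
Hence $\Scal^{1/3}=q_{\h}+\frac29q_{\m}$, which gives the second equality.
\end{proof}

\begin{NB}
In \cite[Thm~3.3]{Agricola}, the dimension $n=4$ is excluded. We see that
this is unnecessary, in agreement with \cite{Kostant99}, where the dimension
plays no role. Moreover, the formula for the square of the cubic element
(\cite[Prop.~3.2]{Agricola}) has become a consequence of the proof:
$\HH^2=9(K-\Ch)=\frac38q_{\m}-\frac92J_{\m}$.
\end{NB}

\begin{NB}
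The Jacobi identity is never invoked in the proof of
Proposition~\ref{scalar}. It is present only through the fact that $\g$ is
the Lie algebra of left invariant vector fields on a group. The cancellation
in degree four is then forced by $D\circ D^2=D^2\circ D$.
\end{NB}

\begin{NB}
The usual representation theoretical form of the constant is recovered as
follows. The trace $N(\g)$ of the Casimir operator of $\g$ in the adjoint
representation is the sum of the squares of all components of the $3$-form
$Q([X,Y],Z)$ in the basis $X_a,Z_i$, each argument $X_a$ contributing a
factor $\eps_a$. The components with $0,1,2,3$ arguments in $\m$ yield
$N(\h)$, $0$, $3q_{\h}$ and $q_{\m}$, respectively. The constant in
Theorem~\ref{third} is thus $(N(\g)-N(\h))/24$. For compact $G$, the
Freudenthal-de Vries formula states that $N(\g)=24\,Q(\varrho_{\g},
\varrho_{\g})$, and likewise for $\h$ (\cite[Prop.~1.84]{Kostant99}); here
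$\varrho$ is the half sum of the positive roots, viewed as real linear
forms. The constant then equals
$Q(\varrho_{\g},\varrho_{\g})-Q(\varrho_{\h},\varrho_{\h})$.
\end{NB}

\section{Kostant's identity in the enveloping algebra}\label{algebraic}
\noindent
The proofs by reduction to $\h=0$ yield an identity in
$\U(\g)\otimes\Cl(\m)$, and so does ours. In this section, $\g$ is any
finite-dimensional complex Lie algebra with an invariant, non degenerate,
symmetric bilinear form $Q$. Further, $\h$ is a subalgebra on which $Q$ is
non degenerate, and $\m=\h^{\perp}$. We keep the formulas defining $D^t$,
$\DD$, $\Om$ and $\Ch$, but read $\del_X$ as
$X\otimes1\in\U(\g)\otimes\Cl(\m)$. Equation~(\ref{equivariance}) is no
longer available, and we introduce the diagonal Casimir element
\[
 \Omega_{\h}^{\mathrm{diag}}\ :=\
 -\sum_a\eps_a\big(\del_{X_a}+\gamma(X_a)\big)^2 .
\]

\begin{thm}[\cite{Kostant99}]
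One has $\ (D^{1/3})^2=\Om-\Omega_{\h}^{\mathrm{diag}}
+\frac18q_{\h}+\frac1{24}q_{\m}$.
\end{thm}
\begin{proof}
Equations (\ref{D0}) and (\ref{mixed}) remain valid, and by definition
\[
 \Om-\Omega_{\h}^{\mathrm{diag}}\ =\
 -\sum_i\del_i^2+2\sum_a\eps_a\gamma(X_a)\,\del_{X_a}-\Ch .
\]
Thus $D:=D^{1/3}$ satisfies $D^2=\Om-\Omega_{\h}^{\mathrm{diag}}+K$. For
$X\in\h$, the commutator with $\del_X+\gamma(X)$ is the derivation induced
by $\ad X$ on both tensor factors. It annihilates $D$, which is built from
the $\h$-invariant tensors $\sum Z_i\otimes Z_i$ and $(c_{ijk})$. Hence $D$
commutes with $\Omega_{\h}^{\mathrm{diag}}$ as well as with the central
element $\Om$, and
\[
 0\ =\ DK-KD\ =\ \sum_iZ_i\otimes(Z_iK-KZ_i)
 +\tfrac13\cdot1\otimes(\HH K-K\HH).
\]
Since $1,Z_1,\ldots,Z_n$ are linearly independent in $\U(\g)$, the even
element $K$ commutes with every $Z_i$. Conjugation by $Z_i$ is diagonal in
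the basis of monomials and reverses the sign of each even monomial
containing $Z_i$. So $K$ equals its constant term. This term is computed as
in Proposition~\ref{scalar}, with $\tau$ now denoting the coefficient
of~$1$.
\end{proof}

\section{An example}\noindent
The Stiefel manifold $\SO(4)/\SO(2)$ from \cite[Section~5]{Agricola} allows
a direct check of signs and constants. Let $Q(A,B)=-\frac12\tr(AB)$, and let
$E_{ij}\in\so(4)$ be the standard generator sending $e_i$ to $e_j$. Take
$X_1=E_{34}$ and
$(Z_1,\ldots,Z_5)=(E_{13},E_{14},E_{23},E_{24},E_{12})$. Then
\[
 \gamma(X_1)=\tfrac12(Z_1Z_2+Z_3Z_4),\qquad
 \HH=\tfrac32(Z_1Z_3+Z_2Z_4)Z_5,\qquad q_{\h}=4,\qquad q_{\m}=12 ,
\]
and squaring gives
\[
 \Ch\ =\ \tfrac12-\tfrac12\,Z_1Z_2Z_3Z_4,\qquad
 \tfrac19\,\HH^2\ =\ \tfrac12+\tfrac12\,Z_1Z_2Z_3Z_4 .
\]
Neither element acts as a scalar, while their sum is
$1=\frac18q_{\h}+\frac1{24}q_{\m}$, as Proposition~\ref{scalar} predicts.

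\end{document}
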